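\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Interacting mass evolution with flux boundary conditions in arbitrary dimension: well-posedness without transversality}
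\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove well-posedness for transport equations with solution-dependent velocity on a bounded Lipschitz domain in $\R^d$ whose boundary is sticking and partially absorbing. The data are merely bounded, the reaction and absorption rates may jump, and the interaction may be as singular as the Coulomb kernel. Nothing is assumed about the direction of the velocity at the boundary. The proof rests on the stability of the stopped flow in a norm dual to bounded variation, which also gives the rate at which an absorbing boundary layer converges. For Lipschitz interactions we find the exact integrability of the initial density that guarantees uniqueness, and we derive the equation from a system of $N$ individuals at the optimal rate $N^{-1/2}$.
\end{abstract}

{\small\noindent{\it Keywords:} Measure-valued equations, flux boundary condition, nonlocal velocity, grazing orbits, boundary layer, mean-field limit}

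\section{Introduction}

Transport equations for measures describe a crowd, a swarm or a cloud of charges without distinguishing between finitely many individuals and a continuum. In the whole space their theory is classical \cite{Dobrushin}. Most applications, however, have walls and exits. Evers, Hille and Muntean \cite{EHM} showed how to write a flux boundary condition for measures: mass that reaches the boundary sticks to it and is then removed at a given rate. They treated independent individuals on an interval, as the first step of a programme aimed at interacting individuals. The sequel \cite{EHM2} allows interaction, but only on an interval and for Lipschitz reaction rates, which excludes absorption on the boundary itself. Both the flux condition and higher dimensions were left open there.

We address the two questions together. Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain with boundary $\Gamma$, outer normal $n$ and surface measure $dS$. The measure $\mu_t=\rho_t\,dx+\sigma_t\,dS$ consists of free and captured mass, and evolves by
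\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\partial_t\rho+\dv(v\rho)&=f\rho&&\text{in }\Omega,\\
\rho&=b&&\text{on }\Gamma\cap\{v\cdot n<0\},\\
\partial_t\sigma&=\rho\,(v\cdot n)^+-a\sigma&&\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
The velocity is $v_t=v[t,\mu_t]$, where
\begin{equation}\label{eq:law}
v[t,\mu](x)=V\Bigl(t,x,\int_\Omega K(x,y)\,d\mu(y)+\int_\Gamma k(x,y)\,d\mu(y)\Bigr).
\end{equation}
For $k=0$ the captured mass has no influence, and $\rho$ solves the problem with a fully absorbing boundary.

The difficulty comes from orbits that graze $\Gamma$. An arbitrarily small change of the velocity decides whether such an orbit is captured, and this decision feeds back into the velocity of all other individuals. In \cite[Section 2.2]{EHM2} the obstacle is identified as the lack of a Lipschitz estimate for the stopping time in terms of the field. Grazing cannot reasonably be excluded by assumption. The normal velocity is part of the unknown, and on a connected smooth boundary with both an entrance and an exit it must vanish somewhere.

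Our main result is that \eqref{eq:main}--\eqref{eq:law} is nevertheless well-posed for all bounded data, with no condition on $v\cdot n$, for kernels $K$ up to and including the Coulomb singularity $|x-y|^{1-d}$ (Theorems \ref{thm:unique}, \ref{thm:exist} and \ref{thm:cont}). Existence requires a bound on $\dv v$, which holds for Lipschitz, Coulomb and Biot--Savart kernels. The solution depends H\"older continuously on the data, and Lipschitz continuously if $K$ is Lipschitz.

For Lipschitz kernels, in the pure absorption model with a Lipschitz rate $a$, we go beyond bounded data. Uniqueness holds in the class of initial measures with $\mu_0(B)\le C\Theta(|B|)$, for all domains and velocity laws, if and only if $\int_0^1dr/\Theta(r)=\infty$ (Theorem \ref{thm:threshold}). In particular it can fail for a density that lies in every $L^p$, $p<\infty$. We also prove that $N$ interacting individuals, each removed a random time after capture, follow the equation up to an error $O(N^{-1/2})$ (Theorem \ref{thm:particles}).

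The main idea is a change of norm. The estimates of \cite{EHM,EHM2} use the norm dual to bounded Lipschitz functions, and rely on functionals of the orbit being Lipschitz in the starting point. Grazing makes these functionals discontinuous. We show that they still have \emph{bounded variation}, with a bound that is exponential in the Lipschitz norm of the field and involves nothing else about it (Lemma \ref{lem:central}). Functions of bounded variation have traces on $\Gamma$, they can be multiplied by discontinuous rates, and the Coulomb kernel fails to be one of them only by a logarithm. The dual norm therefore handles all three difficulties.

The closest earlier result in several dimensions is due to Colombo and Rossi \cite{CR}. They treat nonlocal systems on $C^2$ domains, with $C^2$ velocities, data of bounded variation, zero inflow and no mass on the boundary. For a \emph{given} rough velocity there is a linear theory without sign conditions \cite{Boyer,CDS}, and measure-valued nonlocal transport on networks is studied in \cite{CDT}. For the planar Euler equations, Noisette and Sueur \cite{NS}, extending work of Weigant and Papin, prove uniqueness of bounded vorticities when the normal velocity is prescribed and has one sign on each boundary component. They ask about other nonlocal transport equations with open boundaries. For mean-field limits of absorbed \emph{diffusing} particles see e.g.\ \cite{GLT}. Several of our tools have well-known precedents: variation bounds up to a smooth boundary \cite{BLN,CR}, duality with transport solutions of bounded variation \cite{BJM}, Yudovich's treatment of the logarithmic loss \cite{Yudovich}, and coupling of characteristics \cite{Dobrushin}.

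\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the norm. Section \ref{sec:model} states the assumptions, two lemmas on the stopped flow, and the solution concepts. Well-posedness is proved in Section \ref{sec:wp}, and boundary layers are treated in Section \ref{sec:reg}. Section \ref{sec:threshold} determines the threshold for uniqueness, and Section \ref{sec:prob} derives the model from individuals. Three appendices contain the proofs of the two lemmas and the construction of solutions for a given velocity.

\subsection{Preliminaries on measures and norms}\label{sec:prelim}

We write $\pair{\mu}{\phi}=\int\phi\,d\mu$, $|B|$ for Lebesgue measure, and $|\phi|_L$ for the Lipschitz constant. The norm $\|\cdot\|_\BL^*$ is dual to $\|\phi\|_\BL=\|\phi\|_\infty+|\phi|_L$. Put $\|\phi\|_\BV=\int_\Omega|\phi|+|D\phi|(\Omega)$; see \cite{AFP} for the standard facts on this space. If $\Sigma$ is the boundary of a bounded Lipschitz domain, then for $\phi\in W^{1,1}(\Omega)$ and $\eps>0$,
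\begin{equation}\label{eq:trace}
\int_\Gamma|\phi|\,dS\le C\|\phi\|_\BV,\qquad \int_{\Omega\cap\{\dist(\cdot,\Sigma)\le\eps\}}|\phi|\,dx\le C\eps\|\phi\|_\BV .
\end{equation}
For the second bound, extend $\phi$ to $\R^d$ and integrate the trace inequality over parallel Lipschitz graphs. For $\Psi\in C_c^\infty(\R^d)$ let
\[
[\Psi]:=\sup_{\Ob}|\Psi|+\int_\Omega|\nabla\Psi|\,dx+\int_\Gamma|\nabla\Psi|\,dS .
\]
Then $[\Psi_1\Psi_2]\le[\Psi_1][\Psi_2]$ and $\|\Psi\|_\BV\le C[\Psi]$.

Let $\CX$ be the space of measures $\mu=\rho\,dx+\sigma\,dS$ with $\rho\in L^\infty(\Omega)$ and $\sigma\in L^\infty(\Gamma)$. Let $\CX_M$ be the subset where $|\rho|,|\sigma|\le M$. With test functions in $C_c^\infty(\R^d)$, define
\[
\|\rho\|_\Omega:=\sup_{\|\phi\|_\BV\le1}\int_\Omega\rho\phi,\qquad
\|\sigma\|_\Gamma:=\sup_{[\Psi]\le1}\int_\Gamma\sigma\Psi,\qquad
\|\mu\|_*:=\|\rho\|_\Omega+\|\sigma\|_\Gamma .
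\]
The two sets of test functions are precompact in $L^1(\Omega)$ and $L^1(\Gamma)$, respectively. Hence $\|\cdot\|_*$ metrises the weak-star convergence of $(\rho,\sigma)$ on $\CX_M$, and $\CX_M$ is compact.

By strict approximation, $|\int_\Omega\rho\phi|\le\|\rho\|_\Omega\|\phi\|_\BV$ for all $\phi\in\BV(\Omega)$. We say that $\psi\in L^\infty(\Gamma)$ has bounded variation if this is so in the charts of a finite covering of $\Gamma$ by Lipschitz graphs, and write $|D\psi|(\Gamma)$ for the sum of these variations. Mollify $\psi$ in each chart, extend it as a constant in the vertical direction, and use a smooth partition of unity. This gives $\Psi_j\to\psi$ in $L^1(\Gamma)$ with $[\Psi_j]\le C(\|\psi\|_\infty+|D\psi|(\Gamma))$. Consequently
\begin{equation}\label{eq:bdrymult}
\Bigl|\int_\Gamma\sigma\psi\Bigr|+\|\psi\sigma\|_\Gamma\le C\bigl(\|\psi\|_\infty+|D\psi|(\Gamma)\bigr)\|\sigma\|_\Gamma .
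\end{equation}
In particular $\|\mu\|_\BL^*\le C\|\mu\|_*$.

Finally, let $h=\dist(\cdot,\Omega)-\dist(\cdot,\R^d\setminus\Omega)$ be the signed distance. There are $r_0,c\in(0,1)$, finitely many open balls $B_j$ of radius at least $r_0$ that cover $\{|h|\le r_0\}$, and unit vectors $\xi_j$ such that
\begin{equation}\label{eq:cone}
\xi_j\cdot\nabla h\ge c\quad\text{a.e.\ in the doubled ball }2B_j .
\end{equation}
Indeed, near a boundary point $h$ is the signed distance of a Lipschitz subgraph $U$ with vertical direction $\xi_j$, and $U+B(0,c\lambda)\subset U+\lambda\xi_j$ for all $\lambda>0$.

\section{The model and its solution concepts}\label{sec:model}

The following assumptions are in force throughout.
\begin{enumerate}
\item[(H1)] $f=\sum_if_i\ind_{U_i}$ is a finite sum, with Lipschitz functions $f_i$ and bounded Lipschitz domains $U_i\subset\R^d$. The rate $a\ge0$ is bounded and has bounded variation on $\Gamma$. The entering density $b(t,y)$ is bounded and measurable.
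\item[(H2)] $V:[0,\infty)\times\R^d\times\R^q\to\R^d$ is measurable in $t$ and Lipschitz in the other variables, uniformly in $t$, and $V(\cdot,\cdot,0)$ is bounded. The kernel $k:\Ob\times\Gamma\to\R^q$ is Lipschitz.
\item[(H3)] $K:\Omega\times\Omega\to\R^q$ is locally Lipschitz off the diagonal, with
\[
|K(x,y)|\le C|x-y|^{1-d},\qquad|\nabla_xK(x,y)|+|\nabla_yK(x,y)|\le C|x-y|^{-d}.
\]
\end{enumerate}
We put $\omega(r)=r$ if $K$ is Lipschitz, and $\omega(r)=r\log(e+1/r)$ otherwise.

The trace theorem on the sets $U_i$ gives $\|f\phi\|_\BV\le C\|\phi\|_\BV$. Together with \eqref{eq:bdrymult} this yields
\begin{equation}\label{eq:mult}
\|f\rho\|_\Omega\le C\|\rho\|_\Omega,\qquad\|a\sigma\|_\Gamma\le C\|\sigma\|_\Gamma .
\end{equation}
So the reaction term, which is discontinuous for $\|\cdot\|_\BL^*$, is a bounded operator for $\|\cdot\|_*$.

\begin{lemma}\label{lem:vel}
For each $M$ there is $C$ such that, for $\mu,\mu'\in\CX_M$, the fields $v=v[t,\mu]$ and $v'=v[t,\mu']$ extend continuously to $\Ob$ and satisfy
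\begin{gather}
|v(x)|\le C,\qquad|v(x)-v(x')|\le C\omega(|x-x'|),\label{eq:v1}\\
\|v-v'\|_\infty\le C\omega(\|\mu-\mu'\|_*).\label{eq:v2}
\end{gather}
\end{lemma}

\begin{proof}
By (H2) it suffices to treat the two integrals in \eqref{eq:law}. For Lipschitz kernels the claims follow from Section \ref{sec:prelim}. Let $K$ satisfy (H3). Boundedness is clear. Two points $x,x'\in\Omega$ at distance $r$ are joined in $\Omega$ by a path of length at most $C_\Omega r$, where $C_\Omega\ge1$. Splitting at $|y-x|=2C_\Omega r$ gives
\[
\int_\Omega|K(x,y)-K(x',y)|\,dy\le Cr+Cr\int_{\Omega\cap\{|y-x|>r\}}|x-y|^{-d}\,dy\le C\omega(r).
\]
Next let $r=\|\mu-\mu'\|_*>0$. A smooth cut-off at distance $r$ from $x$ splits $K(x,\cdot)$ into a part with $L^1$-norm at most $Cr$ and a part with $\BV$-norm at most $C\log(e+1/r)$. Integrating both against $\rho-\rho'$ proves \eqref{eq:v2}.
\end{proof}

\subsection{Mass transport along grazing characteristics}

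Call a measurable field $w:[0,T]\times\R^d\to\R^d$ \emph{$\Lambda$-regular} if $\|w_s\|_\BL\le\Lambda$ for all $s$. Let $X_{s,t}$ be its flow in $\R^d$. For $x\in\Ob$ the stopping time and the \emph{stopped flow} are
\[
\tau_s(x):=\inf\{r\ge s:X_{s,r}(x)\notin\Omega\},\qquad\Phi_{s,t}(x):=X_{s,t\wedge\tau_s(x)}(x).
\]
Points of $\Gamma$ do not move, and $\Phi_{s,t}\circ\Phi_{0,s}=\Phi_{0,t}$. The orbit of $x$ is captured by time $t$ exactly when
\[
\bar h_t(x):=\max_{0\le s\le t}h(X_{0,s}(x))\ge0 .
\]

\begin{lemma}[Few orbits graze]\label{lem:graze}
There is $C=C(\Omega,\Lambda,T)$ such that, for every $\Lambda$-regular field, all $t\le T$ and all $\delta\ge0$,
\[
\bigl|\{x\in\Omega:|\bar h_t(x)|\le\delta\}\bigr|\le C\delta .
\]
\end{lemma}
\begin{proof} This is shown in Appendix \ref{app:graze}. \end{proof}

Let $Z$ be a continuous path that starts in $\Ob$ and first meets $\Gamma$ at time $\tau_Z$. Suppose that $|Z(s)-X_{0,s}(x)|\le\delta$ for $s\le t$. Since $|h|_L\le1$, the statements $\tau_Z\le s$ and $\tau_0(x)\le s$ are equivalent unless $|\bar h_s(x)|\le\delta$. Hence
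\begin{equation}\label{eq:g}
|\ind_{\tau_Z\le t}-\ind_{\tau_0(x)\le t}|+|t\wedge\tau_Z-t\wedge\tau_0(x)|\le g_\delta(t,x):=\ind_{|\bar h_t(x)|\le\delta}+\int_0^t\ind_{|\bar h_s(x)|\le\delta}\,ds .
\end{equation}
For a second regular field $w'$ with stopping time $\tau_0'$, Gronwall's lemma and Lemma \ref{lem:graze} thus give
\[
\int_\Omega|t\wedge\tau_0-t\wedge\tau'_0|\,dx\le C\int_0^t\|w_s-w'_s\|_\infty\,ds .
\]
This is the estimate sought in \cite{EHM2}, integrated over the starting point. Its pointwise version fails already for a straight orbit that is tangent to a round obstacle.

Let $\tau_s^+(x):=\inf\{r\ge s:X_{s,r}(x)\notin\Ob\}$. We have $\bar h_r(x)=0$ for $\tau_0(x)\le r<\tau_0^+(x)$. The lemma with $\delta=0$, applied from any initial time, and Fubini's theorem show that
\begin{equation}\label{eq:tauplus}
t\wedge\tau_s(x)=t\wedge\tau_s^+(x)\qquad\text{for every $s\le t$ and a.e.\ }x\in\Omega .
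\end{equation}

The next lemma is the central one. It provides approximate solutions of the backward transport equation, with final value $\phi+\Psi$ and with value $\Psi$ on the outflow boundary.

\begin{lemma}[Orbit functionals have bounded variation]\label{lem:central}
Let $w$ be $\Lambda$-regular, $t\le T$ and $\phi,\Psi\in C_c^\infty(\R^d)$. There is a uniformly bounded sequence of Lipschitz functions $u_m$ on $[0,t]\times\Ob$ such that, with $\varphi_m:=u_m+\Psi$:
\begin{enumerate}
\item[(i)] $(\partial_s+w\cdot\nabla)\varphi_m\to0$ in $L^1((0,t)\times\Omega)$, and $u_m(t)\to\phi$ in $L^1(\Omega)$.
\item[(ii)] $u_m\to0$ a.e.\ on the subset of $(0,t)\times\Gamma$ where $w\cdot n>0$.
\item[(iii)] For all large $m$ and all $s\le t$, with $C$ depending only on $\Omega$,
\[
\|u_m(s)\|_\BV+\|\varphi_m(s)\|_\BV\le Ce^{C\Lambda(t-s)}\bigl(\|\phi\|_\BV+[\Psi]\bigr).
\]
\item[(iv)] If $\phi=0$, then $\varphi_m(s)\to\Psi\circ\Phi_{s,t}$ a.e.\ in $\Omega$, for every $s\le t$.
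\end{enumerate}
\end{lemma}
\begin{proof} This is shown in Appendix \ref{app:central}. \end{proof}

\subsection{Weak and mild solutions}

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a family $\mu_t=\rho_t\,dx+\sigma_t\,dS$, with $\rho$ and $\sigma$ bounded and measurable, for which there is an outgoing trace $\gamma\in L^\infty((0,T)\times\Gamma)$ with the following property. With $v_t=v[t,\mu_t]$, for every $t\le T$ and every Lipschitz function $\varphi$ on $[0,t]\times\Ob$,
\begin{align}
\int_\Omega\rho_t\varphi(t)-\int_\Omega\rho_0\varphi(0)&=\int_0^t\!\!\int_\Omega\rho\,(\partial_s\varphi+v\cdot\nabla\varphi+f\varphi)+\int_0^t\!\!\int_\Gamma\bigl(b(v\cdot n)^--\gamma(v\cdot n)^+\bigr)\varphi,\label{eq:weak}\\
\sigma_t&=\sigma_0+J_t-\int_0^ta\sigma_s\,ds,\qquad J_t:=\int_0^t\gamma_s(v_s\cdot n)^+\,ds .\label{eq:sigma}
\end{align}
Here $r^\pm=\max(\pm r,0)$.
\end{definition}

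Weak solutions are weak-star continuous in time, hence continuous for $\|\cdot\|_*$.

If $K$ is Lipschitz, we extend $K$ and $k$ to compactly supported Lipschitz functions on $\R^d\times\R^d$. Then \eqref{eq:law} defines a bounded Lipschitz field on $\R^d$ for every finite measure on $\Ob$, and the solution concept of \cite{EHM} is available. Put $F:=f\ind_\Omega-a\ind_\Gamma$, using a fixed Borel representative of $a$.

\begin{definition}
Let $K$ be Lipschitz and $b=0$. A \emph{mild solution} is a $\|\cdot\|_\BL^*$-continuous curve of measures on $\Ob$, bounded in total variation, such that
\begin{equation}\label{eq:voc}
\mu_t=\Phi_{0,t}\#\mu_0+\int_0^t\Phi_{s,t}\#(F\mu_s)\,ds,
\end{equation}
where $\Phi$ is the stopped flow of $v[t,\mu_t]$ and $\#$ denotes the push forward.
\end{definition}

\noindent{\bf Remarks.} 1.) For a given regular field, \eqref{eq:voc} has exactly one solution, namely
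\begin{equation}\label{eq:explicit}
\mu_t=\int_{\Ob}\exp\Bigl(\int_0^tF(\Phi_{0,s}(x))\,ds\Bigr)\delta_{\Phi_{0,t}(x)}\,d\mu_0(x).
\end{equation}
As in \cite[Section 3]{EHM}, this is checked by substitution, and uniqueness follows from Gronwall's lemma in total variation.

\noindent 2.) Captured mass stays on $\Gamma$ until it is removed, as in the gating model of \cite[Section 6]{EHM}. If it were released whenever $v$ points inwards, uniqueness would fail even in $\CX$. Take $\Omega=(0,1)$, $f=b=0$, $a=1$, $\mu_0=\delta_1$ and $v[t,\mu]=2(1-\mu(\Ob))-t$. On $0<t\le1$ the curve $\delta_{1-t^2/2}$ has $v=-t<0$ and the curve $e^{-t}\delta_1$ has $v>0$, so both would be solutions.

\section{Well-posedness without transversality}\label{sec:wp}

We compare a weak solution $\mu$ with a weak solution $\mu'$ of the problem in which $f,a,b$ are replaced by arbitrary bounded functions $f',a',b'$. Let $M$ bound $\rho,\sigma,\gamma,b$ and their primed counterparts on $[0,T]$, and put
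\[
D(t):=\|\mu_t-\mu'_t\|_*,\qquad
\Delta:=\|b-b'\|_\infty+\sup_{t\le T}\bigl(\|(f-f')\rho'_t\|_\Omega+\|(a-a')\sigma'_t\|_\Gamma\bigr).
\]

\begin{lemma}\label{lem:compare}
There is $C$, depending only on $\Omega,V,K,k,f,a$ and $M$, such that for all $\eta>0$ and $t\le T$,
\begin{equation}\label{eq:compare}
D(t)\le C\bigl(D(0)+\Delta+\eta\bigr)\exp\Bigl(Ct\,\frac{\omega(\eta)}{\eta}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a common regular field.} Put $\ell=\omega(\eta)/\eta\ge1$. Since $\omega$ increases and $\omega(r)/r$ does not, $\omega(r)\le\ell(r+\eta)$ for all $r$. With $C$ from \eqref{eq:v1}, define $w$ on $\R^d$ componentwise by
\[
w^i(s,x)=C\wedge\min_{y\in\Ob}\bigl\{v^i(s,y)+C\ell|x-y|\bigr\}.
\]
Then $v^i-C\ell\eta\le w^i\le v^i$ on $\Ob$. After enlarging $C$, the field $w$ is $C\ell$-regular, and by \eqref{eq:v2} we have on $\Ob$
\begin{equation}\label{eq:vw}
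\|v_s-w_s\|_\infty+\|v'_s-w_s\|_\infty\le C\ell\,(D(s)+\eta).
\end{equation}

\emph{Step 2: duality.} Fix $t$ and $\phi,\Psi$ with $\|\phi\|_\BV+[\Psi]\le1$. Insert the functions $\varphi_m=u_m+\Psi$ of Lemma \ref{lem:central} into \eqref{eq:weak}. This gives
\begin{equation}\label{eq:dual}
\int_\Omega\rho_t\varphi_m(t)+\int_\Gamma J_t\Psi=\int_\Omega\rho_0\varphi_m(0)+\int_0^t\!\!\int_\Omega f\rho\varphi_m+\int_0^t\!\!\int_\Gamma b(w\cdot n)^-\varphi_m+\mathcal R_m,
\end{equation}
where
\begin{align*}
\mathcal R_m={}&\int_0^t\!\!\int_\Omega\rho\,(\partial_s+w\cdot\nabla)\varphi_m+\int_0^t\!\!\int_\Omega\rho\,(v-w)\cdot\nabla\varphi_m\\
&+\int_0^t\!\!\int_\Gamma b\bigl((v\cdot n)^--(w\cdot n)^-\bigr)\varphi_m-\int_0^t\!\!\int_\Gamma\gamma(v\cdot n)^+u_m .
\end{align*}
The first term tends to zero by (i). In the last we use $(v\cdot n)^+\le(w\cdot n)^++|v-w|$, and note that $\int_0^t\int_\Gamma(w\cdot n)^+|u_m|\to0$ by (ii) and dominated convergence. Everything that remains carries a factor $|v-w|$. So the trace inequality and (iii) give
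\begin{equation}\label{eq:R}
\limsup_{m\to\infty}|\mathcal R_m|\le C\int_0^te^{C\ell(t-s)}\|v_s-w_s\|_\infty\,ds .
\end{equation}
The same holds for $\mu'$, with the same $w$ and $\varphi_m$. Subtract the two identities. By \eqref{eq:mult}, $\|f\rho_s-f'\rho'_s\|_\Omega\le CD(s)+\Delta$. Using (i), (iii), \eqref{eq:trace} and \eqref{eq:vw}, we find
\[
\Bigl|\int_\Omega(\rho_t-\rho'_t)(\phi+\Psi)+\int_\Gamma(J_t-J'_t)\Psi\Bigr|\le Ce^{C\ell t}D(0)+C\ell\int_0^te^{C\ell(t-s)}\bigl(D(s)+\Delta+\eta\bigr)ds .
\]

\emph{Step 3: conclusion.} The choice $\Psi=0$ bounds $\|\rho_t-\rho_t'\|_\Omega$, and the choice $\phi=-\Psi$ bounds $\|J_t-J'_t\|_\Gamma$. By \eqref{eq:sigma} and \eqref{eq:mult},
\[
\|\sigma_t-\sigma'_t\|_\Gamma\le D(0)+\|J_t-J'_t\|_\Gamma+\int_0^t(CD(s)+\Delta)\,ds .
\]
Hence, for a suitable $C$, the function $y(t)=e^{-C\ell t}(D(t)+\Delta+\eta)$ satisfies $y(t)\le Cy(0)+C\ell\int_0^ty$. Gronwall's lemma gives \eqref{eq:compare}.
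\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
For each $\mu_0\in\CX$ and $T>0$, problem \eqref{eq:main}--\eqref{eq:law} has at most one weak solution on $[0,T]$.
\end{theorem}

\begin{proof}
Here $D(0)=\Delta=0$. For $t\le t_0:=1/(2C)$, estimate \eqref{eq:compare} gives $D(t)\le C\eta(e+1/\eta)^{1/2}$, which vanishes as $\eta\downarrow0$. Repeat the argument from the times $t_0,2t_0,\dots$
\end{proof}

The velocity law entered only through \eqref{eq:v1} and \eqref{eq:v2}. So uniqueness also holds for the linear problem with a given field that satisfies \eqref{eq:v1}. To construct bounded solutions we need a bound on the rate of compression:
\begin{enumerate}
\item[(H4)] For each $M$, $\dv v[t,\mu]$ is bounded in $L^\infty(\Omega)$, uniformly in $t\ge0$ and $\mu\in\CX_M$.
\end{enumerate}
This is automatic if $K$ is Lipschitz.

\begin{theorem}[Existence]\label{thm:exist}
Assume (H4). Each $\mu_0\in\CX$ gives rise to a weak solution on every compact subinterval of a maximal interval $[0,T^*)$, with $T^*>0$. It is nonnegative if $\mu_0$ and $b$ are. If $T^*<\infty$, then $\int_0^{T^*}\|(\dv v_t)^-\|_\infty\,dt=\infty$.
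\end{theorem}

\begin{proof}
Let $M_0$ bound $\rho_0,\sigma_0,b$, and put $M=2M_0+1$. For $\nu\in\mathcal C:=C([0,T];\CX_M)$ let $\mathcal T\nu$ be the solution of the linear problem with field $v_t=v[t,\nu_t]$. It exists by Proposition \ref{prop:linear}, and it satisfies
\begin{equation}\label{eq:max}
|\rho_t|,|\gamma_t|\le R(t):=M_0\exp\int_0^t\|(f-\dv v_s)^+\|_\infty\,ds,\qquad|\sigma_t|\le M_0+\int_0^tR(s)\|v_s\|_\infty\,ds .
\end{equation}
So $\mathcal T$ maps the convex set $\mathcal C$ into itself if $T$ is small, depending only on $M$.

By \eqref{eq:weak} and \eqref{eq:sigma}, the curves $\mathcal T\nu$ are uniformly Lipschitz in time for the norm $\|\rho\,dx\|_\BL^*+\|\sigma\,dS\|_\BL^*$. On the compact set $\CX_M$ this norm and $\|\cdot\|_*$ define uniformly equivalent metrics. Hence $\mathcal T(\mathcal C)$ is relatively compact in $\mathcal C$, by the Arzel\`a--Ascoli theorem.

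If $\nu^j\to\nu$ in $\mathcal C$, the fields converge uniformly by \eqref{eq:v2}. Along subsequences, $\mathcal T\nu^j$ converges in $\mathcal C$ and the outgoing traces converge weak-star. Each limit solves the linear problem for $\nu$, so it equals $\mathcal T\nu$. Thus $\mathcal T$ is continuous, and Schauder's theorem gives a local solution. Its sign is given by Proposition \ref{prop:linear}.

The solution can be continued as long as $\rho$ and $\sigma$ stay bounded. By linear uniqueness it obeys \eqref{eq:max} on $[0,T^*)$. Suppose that $T^*$ and the integral in the statement are both finite. Then $R$ is bounded. Since $\|v_s\|_\infty\le C(1+R(s)+\|\sigma_s\|_\infty)$, Gronwall's lemma bounds $\sigma$ as well. This contradicts maximality.
\end{proof}

\begin{corollary}\label{cor:global}
Assume (H4) and $\mu_0,b\ge0$. Then $T^*=\infty$ if $K$ is Lipschitz, or if $\dv v[t,\mu]$ is bounded below uniformly over all $t$ and all nonnegative $\mu\in\CX$.
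\end{corollary}

\begin{proof}
The second case is immediate. In the first, $\|v_t\|_\BL\le C(1+\mu_t(\Ob))$. Taking $\varphi=1$ in \eqref{eq:weak} and adding the integral of \eqref{eq:sigma} gives $\mu_t(\Ob)\le\mu_0(\Ob)+C\int_0^t(1+\mu_s(\Ob))\,ds$. So $\dv v$ is bounded on bounded time intervals.
\end{proof}

\noindent{\bf Example.} Let $V(t,x,z)=v^0(t,x)+z$ with a regular field $v^0$, and let $k=0$. For $K=\pm(x-y)/|x-y|^d$ we have $\dv v=\dv v^0\pm c_d\rho$ with $c_d>0$, so (H4) holds. Nonnegative solutions are global in the repulsive case. In the attractive case they exist as long as the density stays bounded. They are also global for the planar kernel $(x-y)^\perp/|x-y|^2$. In all these cases the inflow and outflow parts of $\Gamma$ depend on the solution.

\begin{theorem}[Continuous dependence]\label{thm:cont}
There are $C$ and $\alpha\in(0,1]$, depending only on $T$ and the quantities in Lemma \ref{lem:compare}, such that
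\[
\sup_{t\le T}\|\mu_t-\mu_t'\|_*\le C\bigl(\|\mu_0-\mu_0'\|_*+\Delta\bigr)^\alpha .
\]
If $K$ is Lipschitz, then $\alpha=1$.
\end{theorem}

\begin{proof}
If $K$ is Lipschitz, let $\eta\downarrow0$ in \eqref{eq:compare}. Otherwise let $\eta\downarrow D(0)+\Delta$. Since $D$ is bounded, this gives $D(t)\le C(D(0)+\Delta)^{1/2}$ for $t\le t_0$. Iteration proves the claim with $\alpha=2^{-\lceil T/t_0\rceil}$.
\end{proof}

\begin{proposition}\label{prop:mild}
Let $K$ be Lipschitz, $b=0$ and $\mu_0\in\CX$. Then a curve starting at $\mu_0$ is a weak solution if and only if it is a mild solution.
\end{proposition}

\begin{proof}
Consider a weak solution for a given regular field $v$. Use \eqref{eq:dual} with $w=v$ and $\phi=0$. Then $\mathcal R_m\to0$ by \eqref{eq:R}. Lemma \ref{lem:central}(iv) and \eqref{eq:sigma} give
\[
\pair{\mu_t}{\Psi}=\pair{\mu_0}{\Psi\circ\Phi_{0,t}}+\int_0^t\pair{F\mu_s}{\Psi\circ\Phi_{s,t}}\,ds,
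\]
which is \eqref{eq:voc}. Conversely, the field of a mild solution is regular. For that field the linear problem has a weak solution, by Proposition \ref{prop:linear}. It satisfies \eqref{eq:voc}, so it coincides with the mild solution.
\end{proof}

\section{Approximation by boundary layers}\label{sec:reg}

In \cite{EHM} the flux condition is justified as the limit of absorption in a thin layer. This justification persists under interaction and grazing. Let $\Sigma=\Gamma\cup\bigcup_i\partial U_i$. Consider uniformly bounded Lipschitz rates $f_\eps$ and $a_\eps\ge0$ such that
\[
f_\eps=f\ \text{ on }\Omega\cap\{\dist(\cdot,\Sigma)>\eps\},\qquad\|a_\eps-a\|_{L^1(\Gamma)}\le C\eps .
\]

\begin{proposition}\label{prop:layer}
Let $\mu^\eps$ and $\mu$ be weak solutions on $[0,T]$ for the rates $(f_\eps,a_\eps)$ and $(f,a)$, with the same $\mu_0$ and $b$. Suppose that they and their outgoing traces are bounded uniformly in $\eps$, as is the case in the setting of Corollary \ref{cor:global}. Then
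\[
\sup_{t\le T}\|\mu^\eps_t-\mu_t\|_*\le C\eps^\alpha,
\]
with $\alpha$ as in Theorem \ref{thm:cont}. For Lipschitz $K$ the error is $O(\eps)$.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, $\|(f-f_\eps)\rho^\eps_t\|_\Omega\le C\eps$. Since $[\Psi]$ dominates $\sup_\Gamma|\Psi|$, also $\|(a-a_\eps)\sigma_t^\eps\|_\Gamma\le C\eps$. So $\Delta\le C\eps$. The constants in Theorem \ref{thm:cont} do not involve the regularity of the primed rates.
\end{proof}

\noindent{\bf Example.} Let $f=0$, let $a_\eps=a>0$ be constant, and put $f_\eps=-a\,(1-\dist(\cdot,\Gamma)/\eps)^+$. The total rate $f_\eps\ind_\Omega-a\ind_\Gamma$ is then Lipschitz on $\Ob$. The order $\eps$ cannot be improved: for $v=0$ and $\rho_0=1$ the total masses differ by that order.

\section{The threshold for uniqueness}\label{sec:threshold}

In this section and the next we consider the pure absorption model:
\begin{equation}\label{eq:pure}
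f=0,\qquad b=0,\qquad a\text{ and }K\text{ are Lipschitz}.
\end{equation}
Initial values are probability measures, and $W_1$ is their Wasserstein distance. Let $\CF$ be the set of functions on $\Ob$ that are bounded by $1$ and $1$-Lipschitz on $\Omega$ and on $\Gamma$ separately. Put $\|\mu\|_\CF=\sup_{\phi\in\CF}|\pair{\mu}{\phi}|$, so that $\|\mu\|_\CF\ge\|\mu\|_\BL^*$. With $\kappa(x,y):=K(x,y)\ind_\Omega(y)+k(x,y)\ind_\Gamma(y)$,
\begin{equation}\label{eq:vF}
\|v[t,\mu]-v[t,\nu]\|_\infty\le C\sup_x|\pair{\mu-\nu}{\kappa(x,\cdot)}|\le C\|\mu-\nu\|_\CF .
\end{equation}

Extend $a$ to a Lipschitz function on $\Ob$. For a path $Z$ define the stopped position $Y_Z(t)=Z(t\wedge\tau_Z)$ and the accumulated rate $H_Z(t)=a(Y_Z(t))\,(t-t\wedge\tau_Z)$. For the orbit of $x$ under a regular field we write $Y_x$ and $H_x$. Then \eqref{eq:explicit} reads
\begin{equation}\label{eq:rep}
\pair{\mu_t}{\phi}=\int e^{-H_x(t)}\phi(Y_x(t))\,d\mu_0(x).
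\end{equation}
Suppose that $Z$ stays within $\delta$ of the orbit of $x$ up to time $t$. By \eqref{eq:g}, $|Y_Z(t)-Y_x(t)|\le\delta+\Lambda g_\delta(t,x)$, and $g_\delta(t,x)\ge1$ if exactly one of these two points lies on $\Gamma$. Hence
\begin{equation}\label{eq:path}
|\phi(Y_Z(t))-\phi(Y_x(t))|+|H_Z(t)-H_x(t)|\le C_1\bigl(\delta+g_\delta(t,x)\bigr)\qquad\text{for all }\phi\in\CF .
\end{equation}

Let $\Theta:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\Theta(0)=0$ and $\Theta(1)=1$. Call $\mu_0$ \emph{$\Theta$-diffuse} if $\mu_0(B)\le C\Theta(|B|)$ for some $C$ and all Borel sets $B$. Every absolutely continuous $\mu_0$ is $\Theta$-diffuse for some $\Theta$. Bounded densities correspond to $\Theta(r)=r\wedge1$.

\begin{lemma}\label{lem:lagr}
Let $\mu$ and $\nu$ be given by \eqref{eq:rep} for $\Lambda$-regular fields $w$ and $w'$. Let $\mu_0$ be $\Theta$-diffuse and let $\nu_0$ be any probability measure on $\Ob$. Then for $t\le T$,
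\[
\|\mu_t-\nu_t\|_\CF\le C\,\Theta\Bigl(W_1(\mu_0,\nu_0)^{1/2}+\int_0^t\|w_s-w_s'\|_\infty\,ds\Bigr).
\]
\end{lemma}

\begin{proof}
Put $r=W_1(\mu_0,\nu_0)^{1/2}$. An optimal coupling gives mass at most $r$ to the pairs $(x,x')$ with $|x-x'|>r$. For the other pairs the two orbits stay within $\delta=e^{\Lambda T}(r+\int_0^t\|w_s-w'_s\|_\infty ds)$ of each other. By \eqref{eq:rep}, \eqref{eq:path} and Lemma \ref{lem:graze},
\[
\|\mu_t-\nu_t\|_\CF\le2r+C_1\delta+C_1\int g_\delta(t,x)\,d\mu_0(x)\le C\delta+C\Theta(C\delta).
\]
The left side is at most $2$. Concavity gives $\delta\wedge1\le\Theta(\delta)$ and $\Theta(C\delta)\le C\Theta(\delta)$ for $C\ge1$, which completes the proof.
\end{proof}

\begin{theorem}[Exact threshold]\label{thm:threshold}
Assume \eqref{eq:pure} and let $T>0$.
\begin{enumerate}
\item[(i)] Every $\Theta$-diffuse $\mu_0$ is the initial value of a mild solution $\mu$ on $[0,T]$.
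\item[(ii)] If $\int_0^1dr/\Theta(r)=\infty$, this solution is unique. Moreover, any mild solutions $\nu$ satisfy $\sup_{t\le T}\|\mu_t-\nu_t\|_\CF\to0$ as $W_1(\mu_0,\nu_0)\to0$. If $\mu_0$ has a bounded density, the supremum is at most $CW_1(\mu_0,\nu_0)^{1/2}$.
\item[(iii)] If $\int_0^1dr/\Theta(r)<\infty$, then in every dimension there are a domain, a velocity law with constant kernels, and a $\Theta$-diffuse $\mu_0$ with two different mild solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Consider the continuous functions $z:[0,T]\times\R^d\to\R^q$ that obey the same bound, Lipschitz constant in $x$ and support condition in $x$ as $\kappa$. They form a closed convex set for the supremum norm. Let $\mu^z$ be given by \eqref{eq:rep} for the field $V(t,x,z(t,x))$, and map $z$ to the function $\pair{\mu^z_t}{\kappa(x,\cdot)}$. Mass that is captured between times $t$ and $t'$ lies within $C|t-t'|$ of $\Gamma$ at time $t$, so it comes from a set of volume at most $C|t-t'|$. Hence $\|\mu^z_t-\mu^z_{t'}\|_\CF\le C\Theta(|t-t'|)$, and the map sends the set into a compact subset of itself. It is continuous by Lemma \ref{lem:lagr}. Schauder's theorem gives a fixed point.

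(ii) By \eqref{eq:vF} and Lemma \ref{lem:lagr}, the function
\[
y(t)=W_1(\mu_0,\nu_0)^{1/2}+\int_0^t\|v[s,\mu_s]-v[s,\nu_s]\|_\infty\,ds
\]
satisfies $y'\le C\Theta(y)$. Thus $\int_{y(0)}^{y(T)}dr/\Theta(r)\le CT$. This forces $y(T)=0$ if $y(0)=0$, and $y(T)\to0$ as $y(0)\to0$. For $\Theta(r)=r\wedge1$ it gives $y(T)\le e^{CT}y(0)$. Now apply Lemma \ref{lem:lagr} once more.

(iii) Take $\Omega=(0,1)^d$, $K=1$, $k=0$ and $v[\mu]=(\mu(\Omega)-1,0,\dots,0)$. Let $\mu_0$ have density $\Theta'(x_1)$. Since $\Theta'$ is nonincreasing, $\mu_0(B)\le\Theta(|B|)$. If the free mass has moved a distance $y(t)$ towards the face $x_1=0$, with $y$ nondecreasing, then $\mu_t(\Omega)=1-\Theta(y(t))$. So each solution of $y'=\Theta(y)$, $y(0)=0$, gives a mild solution through \eqref{eq:rep}. One is $y=0$, and another is defined by $\int_0^{y(t)}dr/\Theta(r)=t$.
\end{proof}

\noindent{\bf Remarks.} 1.) A density that behaves like $|\log x_1|^\beta$ near the face $x_1=0$ falls under (ii) for $\beta\le1$ and under (iii) for $\beta>1$. So boundedness cannot be replaced by membership of all $L^p$, $p<\infty$.

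\noindent 2.) Non-uniqueness does not require a jump between $K$ and $k$. Take $\Omega=(0,1)$, $a=1$ and $v[\mu]=\mu(\Ob)-1$, which is Lipschitz for $\|\cdot\|_\BL^*$. The speed $y'$ now equals the mass removed so far, so $y''+y'=\mu_0((0,y))$. Choose $\mu_0((0,y))=y\,l^2(l-1)^2$ for small $y$, where $l=\log(1/y)$. Then both $y=0$ and $y=e^{-1/t}$ are solutions for small $t$. The theory of \cite{EHM2} for arbitrary positive measures therefore does not extend to absorption on the boundary.

\noindent 3.) The exponent $1/2$ in (ii) is optimal. Let $v=0$, $a=1$, and let $\mu_0$ be Lebesgue measure on $(0,1)$. Moving the mass in $(0,\delta)$ to $0$ costs $\delta^2/2$ in $W_1$, and changes the total mass at time $t$ by $(1-e^{-t})\delta$.

\section{A probabilistic derivation from interacting individuals}\label{sec:prob}

Assume \eqref{eq:pure}, let $\mu_0$ have a bounded density on $\Omega$, and let $\mu$ be the corresponding solution. Take independent positions $x_1,\dots,x_N$ with law $\mu_0$ and, independently of them, independent standard exponential variables $E_1,\dots,E_N$. Individual $i$ starts at $x_i$ and moves with velocity $v^N_t=v[t,\mu^N_t]$ until it meets $\Gamma$ at a time $\tau_i$. It then rests, and it is removed when $a\cdot(t-\tau_i)$ reaches $E_i$, with $a$ evaluated at its position. The measure $\mu_t^N$ gives mass $1/N$ to each individual that is still present. Between the at most $2N$ events this is a Lipschitz system of ordinary differential equations, so the process is well defined.

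Let $\bar\mu^N_t$ be built from the same $x_i$ and $E_i$, but with velocity $v_t=v[t,\mu_t]$. Its individuals are independent, and $\E\bar\mu^N_t=\mu_t$ by \eqref{eq:rep}.

\begin{theorem}[Mean-field limit]\label{thm:particles}
For each $T$ there is $C$ such that, for all $N$, all $t\le T$ and all $\phi\in\CF$,
\[
\E\|\mu^N_t-\bar\mu^N_t\|_\CF+\E|\pair{\mu_t^N-\mu_t}{\phi}|\le CN^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $v$ be $\Lambda$-regular, and let $g_\delta$ and $H_x$ refer to $v$. Up to time $t$, the orbits of $x_i$ in $\R^d$ under $v^N$ and $v$ differ by at most
\[
\delta(t):=e^{\Lambda T}\int_0^t\|v^N_s-v_s\|_\infty\,ds .
\]
For a deterministic $\delta\ge0$ put
\[
\Xi_i(t,\delta):=g_\delta(t,x_i)+\ind\bigl\{|E_i-H_{x_i}(t)|\le C_1(\delta+g_\delta(t,x_i))\bigr\}.
\]
By \eqref{eq:path}, individual $i$ can be present in one system and absent from the other only if this indicator equals $1$ for $\delta=\delta(t)$. Therefore
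\begin{equation}\label{eq:couple}
\|\mu^N_t-\bar\mu^N_t\|_\CF\le C\delta(t)+\frac CN\sum_{i=1}^N\Xi_i(t,\delta(t)).
\end{equation}
The density of $E_i$ is at most $1$, so Lemma \ref{lem:graze} gives $\E\,\Xi_i(t,\delta)\le C\delta$. Since $\delta(t)$ is random, we need a law of large numbers that is uniform in $\delta$. Put
\[
R_1(t)=\sup_{\delta\ge0}\Bigl|\frac1N\sum_i\Xi_i(t,\delta)-\E\,\Xi_1(t,\delta)\Bigr|,\qquad
R_2(t)=\sup_x|\pair{\bar\mu_t^N-\mu_t}{\kappa(x,\cdot)}| .
\]
The functions $\Xi_i(t,\cdot)$ are independent, identically distributed, nondecreasing and right-continuous, with values in $[0,T+2]$. Write $\Xi_i=\int_0^{T+2}\ind\{\Xi_i\ge\lambda\}\,d\lambda$. For each $\lambda$ the average of the integrands is an empirical distribution function in $\delta$. The Dvoretzky--Kiefer--Wolfowitz inequality thus gives $\E R_1(t)\le CN^{-1/2}$.

The quantity $R_2(t)$ is the uniform deviation from its mean of an average of $N$ independent, identically distributed random functions on a compact subset of $\R^d$. These functions are uniformly bounded and uniformly Lipschitz. Such a deviation has expectation $O(N^{-1/2})$, by \cite[Example 19.7 and Corollary 19.35]{vdV}.

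Now \eqref{eq:couple} and \eqref{eq:vF} yield
\[
\|\mu^N_t-\bar\mu^N_t\|_\CF\le C\bigl(\delta(t)+R_1(t)\bigr),\qquad\delta'(t)\le C\bigl(\delta(t)+R_1(t)+R_2(t)\bigr).
\]
By Gronwall's lemma $\delta(T)\le C\int_0^T(R_1+R_2)$, so $\E\delta(T)\le CN^{-1/2}$. This bounds the first term in the statement. The second follows because $\pair{\bar\mu^N_t}{\phi}$ has variance at most $1/N$.
\end{proof}

\noindent{\bf Remarks.} 1.) The rate is optimal, by the central limit theorem at $t=0$.

\noindent 2.) The theorem includes second-order models with Lipschitz forces in a Lipschitz room $U$ with absorbing walls. Take $\Omega=U\times B$, where $B$ is a ball of velocities $p$ that cannot be left before time $T$. Here grazing is always present, on the set where $p$ is tangent to the wall.

\appendix
\section*{Appendices}

\section{Proof of Lemma \ref{lem:graze} -- Grazing orbits}\label{app:graze}

Since $\Omega$ is bounded, we may assume $\delta\le r_0/2$. Choose $s_*>0$ with $\Lambda s_*\le r_0/2$ and $e^{\Lambda s_*}-1\le c/2$. For an interval $I=[s_0,s_1]$ of length at most $s_*$, put
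\[
h_I(z)=\max_{s\in I}h(X_{s_0,s}(z)).
\]
Points move by at most $r_0/2$ during $I$. So $|h_I(z)|\le\delta$ implies $|h(z)|\le r_0$, and $z$ lies in some $B_j$.

Let $z$ and $z+\lambda\xi_j$ belong to $B_j$, with $\lambda>0$. For $s\in I$, Gronwall's lemma gives
\[
|X_{s_0,s}(z+\lambda\xi_j)-X_{s_0,s}(z)-\lambda\xi_j|\le(e^{\Lambda s_*}-1)\lambda\le c\lambda/2 .
\]
Both $X_{s_0,s}(z)$ and $X_{s_0,s}(z)+\lambda\xi_j$ lie in $2B_j$. By \eqref{eq:cone} and $|h|_L\le1$,
\[
h(X_{s_0,s}(z+\lambda\xi_j))\ge h(X_{s_0,s}(z))+c\lambda/2 .
\]
Taking the maximum over $s$ gives $h_I(z+\lambda\xi_j)\ge h_I(z)+c\lambda/2$. So each line parallel to $\xi_j$ meets $B_j\cap\{|h_I|\le\delta\}$ in a set of length at most $4\delta/c$. By Fubini's theorem, $|\{|h_I|\le\delta\}|\le C\delta$.

Divide $[0,t]$ into at most $1+T/s_*$ such intervals. Then $\bar h_t(x)$ equals $h_I(X_{0,s_0}(x))$ for one of them. The inverse of $X_{0,s_0}$ has Lipschitz constant at most $e^{\Lambda T}$, and the lemma follows by summing over the intervals. \qed

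\section{Proof of Lemma \ref{lem:central} -- Variation of orbit functionals}\label{app:central}

We replace the boundary condition by strong absorption just outside $\Omega$. The absorption rate increases in every direction of an outward cone. This monotonicity makes the variation bound independent of the strength of the absorption.

\medskip\noindent{\it Construction.} Let $h_m$ be a mollification of $h$ with a nonnegative kernel supported in $B(0,1/m)$, so that $|h_m-h|\le1/m$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For $m\ge3/r_0$ put
\[
\chi=m\,\beta(mh_m),\qquad\zeta=\beta(-mh_m).
\]
Then $\chi=0$ on $\Ob$ and $\chi=m$ on $\{h\ge3/m\}$. Likewise $\zeta=0$ outside $\Omega$, $\zeta=1$ on $\{h\le-3/m\}$, and $|\nabla\zeta|\le Cm$. By \eqref{eq:trace}, and by the continuity of $\nabla\Psi$ in graph coordinates,
\begin{equation}\label{eq:zeta}
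\int|\nabla\zeta||\phi|\le C\|\phi\|_\BV,\qquad\limsup_{m\to\infty}\int|\nabla\zeta||\nabla\Psi|\le C\int_\Gamma|\nabla\Psi|\,dS .
\end{equation}
Write $\CD=\partial_s+w\cdot\nabla$. Let $u=u_m$ solve, on $[0,t]\times\R^d$,
\begin{equation}\label{eq:u}
\CD u=\chi u-\zeta\,w\cdot\nabla\Psi,\qquad u(t)=\zeta\phi .
\end{equation}
Explicitly, with $X_r=X_{s,r}(x)$ and $E(r)=\exp(-\int_s^r\chi(X_{r'})\,dr')$,
\begin{equation}\label{eq:uformula}
u(s,x)=E(t)\,(\zeta\phi)(X_t)+\int_s^tE(r)\,(\zeta\,w_r\cdot\nabla\Psi)(X_r)\,dr .
\end{equation}
This function is Lipschitz, compactly supported, and bounded uniformly in $m$.

\medskip\noindent{\it Proof of (i), (ii) and (iv).} In $\Omega$ we have $\CD\varphi_m=(1-\zeta)\,w\cdot\nabla\Psi$, which gives (i). Next, $E(r)=1$ for $r\le\tau_s^+(x)$, while $E(r)\to0$ as $m\to\infty$ for $r>\tau_s^+(x)$.

For almost every $(s,y)\in(0,t)\times\Gamma$, the boundary is differentiable at $y$ and $s$ is a Lebesgue point of $w(\cdot,y)$. Then $X_{s,r}(y)=y+(r-s)w(s,y)+o(r-s)$. If $w(s,y)\cdot n(y)>0$, it follows that $\tau_s^+(y)=s$, and \eqref{eq:uformula} tends to zero. This is (ii).

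If $\phi=0$ and $x\in\Omega$ satisfies \eqref{eq:tauplus}, then \eqref{eq:uformula} tends to
\[
\int_s^{t\wedge\tau_s(x)}(w_r\cdot\nabla\Psi)(X_r)\,dr=\Psi(\Phi_{s,t}(x))-\Psi(x).
\]
This is (iv).

\medskip\noindent{\it Proof of (iii).} Choose nonnegative $\theta_j\in C_c^\infty(B_j)$, $j\ge1$, whose sum is at most $1$ and equals $1$ on $\{|h|\le r_0\}$. Put $\theta_0=1-\sum_{j\ge1}\theta_j$. For $j\ge1$ choose a basis of $\R^d$ whose vectors $\xi$ satisfy $|\xi-\xi_j|<c$, and for $j=0$ choose any basis. Let $A$ range over the finitely many fields $\theta_j\xi$, and write $\partial_A=A\cdot\nabla$. Then
\begin{equation}\label{eq:frame}
|p|\le C\sum_A|A(x)\cdot p|\quad\text{for all }x,p\in\R^d,\qquad\text{and}\qquad\partial_A\chi\ge0 .
\end{equation}
For the second property, note that $\xi\cdot\nabla h_m\ge0$ on $B_j$ by \eqref{eq:cone}, and that $\theta_0=0$ wherever $\nabla\chi\ne0$.

Fix $m$ and assume first that $w$ is smooth, so that $u$ is smooth. Unmarked integrals are over $\R^d$. Put
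\[
G=\nabla u+\zeta\nabla\Psi,\qquad P=A\cdot G=\partial_Au+\zeta\,\partial_A\Psi .
\]
We have $\CD\partial_A=\partial_A\CD+c_A\cdot\nabla$, where $c_A=(w\cdot\nabla)A-(A\cdot\nabla)w$ satisfies $|c_A|\le C\Lambda$. Apply this to $u$ and to $\Psi$, and use \eqref{eq:u}. The two terms $\pm\zeta\,\partial_A(w\cdot\nabla\Psi)$ cancel, which leaves
\[
\CD P=\partial_A(\chi u)+c_A\cdot G+(w\cdot\nabla\zeta)\,\partial_A\Psi-(\partial_A\zeta)\,w\cdot\nabla\Psi .
\]
The term $\partial_A(\chi u)$ vanishes in $\Omega$, and outside $\Omega$ we have $P=\partial_Au$. Using $\partial_A\chi\ge0$ and integrating by parts, we obtain
\begin{align*}
\int\sgn(P)\,\partial_A(\chi u)&\ge\int\chi|\partial_Au|-\int|u|\,\partial_A\chi\\
&=\int\chi\bigl(|\partial_Au|+\partial_A|u|\bigr)+\int\chi|u|\dv A\ \ge\ -C\int\chi|u| .
\end{align*}
Now $\frac d{ds}\int|P|=\int\sgn(P)\,\CD P+\int|P|\dv w$, and the same identity holds for $u$. Hence
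\begin{align*}
\frac d{ds}\int|P|&\ge-C\int\chi|u|-C\Lambda\int|G|-C\Lambda\int|\nabla\zeta||\nabla\Psi|,\\
\frac d{ds}\int|u|&\ge\int\chi|u|-C\Lambda\int|u|-\Lambda\int_\Omega|\nabla\Psi| .
\end{align*}
Let $Q=\sum_A\int|A\cdot G|+C_2\int|u|$, where $C_2=C_2(\Omega)$ is so large that the terms with $\chi$ have a nonnegative sum. Put $L=\int_\Omega|\nabla\Psi|+\int|\nabla\zeta||\nabla\Psi|$. By \eqref{eq:frame}, $Q'\ge-C\Lambda(Q+L)$, so $Q(s)+L\le e^{C\Lambda(t-s)}(Q(t)+L)$. Since $\nabla u=G-\zeta\nabla\Psi$ and $u(t)=\zeta\phi$, this gives
\begin{equation}\label{eq:final}
\|u(s)\|_\BV\le Ce^{C\Lambda(t-s)}\Bigl(\|\phi\|_\BV+\int|\nabla\zeta||\phi|+L\Bigr).
\end{equation}

For general $w$, extend it by zero in time and mollify in $(s,x)$. The mollified fields are $\Lambda$-regular and converge in $L^1(0,t;C(\overline B))$ for every ball $B$. For fixed $m$, the flows converge locally uniformly and the functions \eqref{eq:uformula} converge uniformly. So \eqref{eq:final} persists, by lower semicontinuity of the variation. Together with \eqref{eq:zeta} and $\|\Psi\|_\BV\le C[\Psi]$ it proves (iii). \qed

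\section{Solutions for a given velocity}\label{app:linear}

The following result is essentially known \cite{Boyer,CDS}. We include a proof in the form that we need, using the viscous approximation of \cite{Boyer}.

\begin{proposition}\label{prop:linear}
Let $v$ be bounded and measurable on $[0,T]\times\Ob$, continuous in $x$, with bounded divergence. Let $\rho_0,\sigma_0,b$ be bounded by $M_0$. Then \eqref{eq:weak}--\eqref{eq:sigma} has a solution that satisfies \eqref{eq:max}. It is nonnegative if the data are.
\end{proposition}

\begin{proof}
For $\eps>0$, Lions' existence theorem for variational parabolic problems \cite{LM} gives $\rho^\eps\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$, with initial value $\rho_0$, such that for all $\varphi\in H^1(\Omega)$
\begin{equation}\label{eq:visc}
\pair{\partial_t\rho^\eps}{\varphi}+\int_\Omega\bigl((\eps\nabla\rho^\eps-\rho^\eps v)\cdot\nabla\varphi-f\rho^\eps\varphi\bigr)+\int_\Gamma\bigl(\rho^\eps(v\cdot n)^+-b(v\cdot n)^-\bigr)\varphi=0 .
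\end{equation}
The Gauss--Green formula holds for $v$ against $W^{1,1}$ functions, as one sees by localising, translating and mollifying $v$. It turns \eqref{eq:visc} into
\[
\pair{\partial_t\rho^\eps}{\varphi}+\int_\Omega\Bigl(\eps\nabla\rho^\eps\cdot\nabla\varphi+\bigl(v\cdot\nabla\rho^\eps+(\dv v-f)\rho^\eps\bigr)\varphi\Bigr)+\int_\Gamma(\rho^\eps-b)(v\cdot n)^-\varphi=0 .
\]
Take $\varphi=z:=(\rho^\eps-R(t))^+$. The boundary term is nonnegative, and $R'+(\dv v-f)R\ge0$. Young's inequality gives $\frac d{dt}\int z^2\le C_\eps\int z^2$, so $z=0$. The bound $\rho^\eps\ge-R$ follows in the same way, and so does $\rho^\eps\ge0$ for nonnegative data.

Next take $\varphi=\rho^\eps$. The Gauss--Green formula bounds $\int_\Omega v\cdot\nabla(\rho^\eps)^2$ uniformly in $\eps$, so $\eps\int_0^T\int_\Omega|\nabla\rho^\eps|^2\le C$. Hence $\eps\nabla\rho^\eps\to0$ in $L^2$, and the $\rho^\eps$ are equicontinuous in time with values in $H^1(\Omega)^*$. Along a subsequence, $\rho^\eps_t\to\rho_t$ weak-star for every $t$, and the traces of $\rho^\eps$ converge weak-star to some $\gamma$. Passing to the limit in \eqref{eq:visc} with Lipschitz test functions gives \eqref{eq:weak}. Finally, put
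\[
\sigma_t=e^{-at}\sigma_0+\int_0^te^{-a(t-s)}\gamma_s(v_s\cdot n)^+\,ds .\qedhere
\]
\end{proof}

\end{document}
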